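\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{On the null-controllability of the harmonic heat equation from cones.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\omega$ be a cone in $\R^n$, $n\ge2$. Consider the equation
$\partial_tu-\Delta u+|x|^2u=\mathbf 1_\omega f$. We prove that it is
null-controllable in some finite time from a double circular cone if and only
if the opening of the cone exceeds $90^\circ$, and from a circular cone if and
only if the opening exceeds $270^\circ$. In both cases the minimal time is
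positive.
\end{abstract}

\maketitle

\section{Preliminaries.}

Let $n\ge2$, let $\HH=-\Delta+|x|^2$, and let $\omega\subset\R^n$ be a
measurable set. The harmonic heat equation
\begin{equation}\label{eq}
\partial_tu+\HH u=\mathbf 1_\omega f,\qquad u(0)=u_0\in L^2(\R^n),
\end{equation}
is called null-controllable from $\omega$ in time $T$ if for every $u_0$ some
$f\in L^2((0,T)\times\R^n)$ gives $u(T)=0$. By the standard duality (see
\cite{C}, Section 2.3) this holds if and only if there is a constant $C$ such
that
\begin{equation}\label{obs}
\|e^{-T\HH}g\|^2_{L^2(\R^n)}\le C\int_0^T\|e^{-t\HH}g\|^2_{L^2(\omega)}\,dt,
\qquad g\in L^2(\R^n).
\end{equation}
Let $T(\omega)\in[0,+\infty]$ be the infimum of such $T$.

Control from cones was studied by Miller \cite{M}. He proved that if $|x|^2$ is
replaced by $|x|^{2k}$ with $k\ge2$, then every open cone works in every
positive time. The quadratic potential is the borderline case. Here
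$T(\omega)=+\infty$ for a half-space, see \cite{M} and \cite{DM}. In the other
direction, $T(\omega)=0$ for thick sets, and for various sets whose holes near
$x$ have size $O(|x|^{1-\varepsilon})$, see \cite{BP,BJP,MP,DSV}. The holes of a
cone have size comparable to $|x|$. So these results leave open which cones, if
any, can be used to control \eqref{eq}. We know of no earlier positive result
for a cone whose complement has interior points.

We write points of $\R^n$ as $x=(h,x')$ with $h\in\R$, $x'\in\R^{n-1}$. The next
theorem locates the threshold.

\begin{theorem}\label{main}
\textup{(a)} Suppose $\omega$ contains the set $\{|h|>\kappa|x'|+\ell\}$, where
$0<\kappa<1$ and $\ell\ge0$. Then $T(\omega)<+\infty$.

\textup{(b)} Suppose $\omega$ has bounded intersection with a cone
$\{x\cdot e>|x|\cos\beta\}$, where $|e|=1$ and $0<\beta\le\pi/4$. Then
$\tanh 2T(\omega)\ge\sin2\beta$. In particular, $T(\omega)=+\infty$ if
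$\beta=\pi/4$.
\end{theorem}

\begin{corollary}\label{cones}
For the double cone $\omega=\{|h|>|x|\cos\frac\theta2\}$, $0<\theta<\pi$, we
have $T(\omega)<+\infty$ if and only if $\theta>\pi/2$. For the cone
$\omega=\{h>|x|\cos\frac\theta2\}$, $0<\theta<2\pi$, we have
$T(\omega)<+\infty$ if and only if $\theta>3\pi/2$. In both cases
$\tanh2T(\omega)\ge|\sin\theta|$.
\end{corollary}

Indeed, the double cone equals $\{|h|>\cot\frac\theta2\,|x'|\}$, and it misses a
circular cone of half-opening $(\pi-\theta)/2$. The single cone misses a
circular cone of half-opening $\beta=\pi-\theta/2$. If $\beta<\pi/4$, it also
contains a set as in (a) with $\kappa=\tan\beta$, whose axis is perpendicular to
its own. In Section \ref{appl} we treat arbitrary planar cones with a disk added
at the vertex. We do not determine the exact value of $T(\omega)$.

The positive results cited above use the Lebeau--Robbiano method, which removes
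dyadic blocks of frequencies one after another. On a cone the available spectral
inequality for Hermite functions of degree at most $N$ has a constant $e^{CN}$.
This is of the same order as the dissipation $e^{-2Nt}$, so every block takes a
fixed amount of time and the total time is infinite. We will handle all dyadic
scales during one and the same time interval.

The main tool is the reduction by which Logunov \cite{L} carried the Levinson
$\log\log$ theorem over to harmonic functions in $\R^n$: add a fake variable,
average over rotations about an axis, and pass from $\R^4$ to $\R^2$ by
multiplying by the distance to the axis. We use it to build solutions instead of
estimating them. We need solutions that are cut off both in space and in time.
Each of the two cutoffs can be made separately (Section \ref{tools}), and their
product is a solution if they depend on different space variables. The product
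has too many variables, and the symmetrization brings it back to the plane
without any loss in the angle.

Controlling the heat equation by Tychonoff's series goes back to Jones \cite{J}
and Littman \cite{Li}, see also \cite{MRR}. Cutoffs made of iterated
convolutions are due to Ehrenpreis. The right angle also appears in Escauriaza's
example of a null-controllable caloric function in a cone of opening less than
$\pi/2$, described in \cite{LS}. That example provides special initial data,
while here we must control all of them.

In any number of variables $L$ denotes the operator $\Delta-2x\cdot\nabla$. The
function $u=e^{-nt-|x|^2/2}P$ satisfies $\partial_tu+\HH u=0$ if and only if
\begin{equation}\label{OU}
\partial_tP=LP.
\end{equation}
The ground state corresponds to $P=1$. Positive constants $c,C$ may change from
line to line. They never depend on the parameters $R$, $N$, $j$, $\alpha$ below.

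\section{Cutoffs in time and in space.}\label{tools}

The first lemma switches off a solution of one space variable. It is important
that the time $T$ does not grow with $N$.

\begin{lemma}\label{time}
Let $a>1$ and $\delta>0$. There is $C=C(a,\delta)$ such that for every $T\ge1$
and every integer $N\ge1$ one can find a function $\Theta_N(\xi,t)$, entire in
$\xi\in\C$ and smooth in $t\in\R$, with the following properties:
\begin{enumerate}
\item[(i)] $\partial_t\Theta_N=L\Theta_N+2\Theta_N$;
\item[(ii)] $\Theta_N=0$ for $t\ge T$ and $\Theta_N=\Theta_*(\xi)$ for $t\le0$,
where $\Theta_*$ does not depend on $N$ and $\Theta_*(0)=1$;
\item[(iii)] $|\Theta_N(\xi,t)|\le C\exp\Big((1+\delta)|\xi|^2+\dfrac N4+
CN\Big(\dfrac{|\xi|^2}{NT}\Big)^{a}\Big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\gamma=a/(2a-1)\in(1/2,1)$. Take a Gevrey function $\varphi\ge0$ supported
in $[0,1]$ with $\int\varphi=1$ and
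$|\hat\varphi(\lambda)|\le Ce^{-c|\lambda|^\gamma}$. Since $|\hat\varphi|\le1$,
we may raise this bound to a small power and get
$|\hat\varphi(\lambda)|\le\exp(\frac14-2c_0|\lambda|^\gamma)$ with $c_0>0$. Let
$\varphi_N$ be the convolution of $N$ copies of $\frac NT\varphi(\frac{Nt}T)$.
It is supported in $[0,T]$, and
\begin{equation}\label{hat}
|\hat\varphi_N(\lambda)|\le\exp\big(N/4-2c_0N(T|\lambda|/N)^\gamma\big).
\end{equation}
Put $\chi(t)=\int_t^\infty\varphi_N$ and
$$\Theta_N(\xi,t)=\sum_{m=0}^\infty\theta_m(t)\frac{\xi^{2m}}{(2m)!},\qquad
\theta_0=\chi,\quad\theta_{m+1}=\theta_m'+(4m-2)\theta_m .$$
The recursion is exactly equation (i), and (ii) is clear. It remains to estimate
the series.

Let $\mu$ be the sum of the unit mass at $0$ and the measure
$|\hat\varphi_N(\lambda)|\,d\lambda$. Then
$|\chi^{(l)}|\le\int(1+|\lambda|)^l\,d\mu$ for all $l\ge0$. Writing
$s=(|\lambda|+3)/4$, we get
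$$|\theta_m|\le\int4^ms(s+1)\cdots(s+m-1)\,d\mu(\lambda).$$
For $0<q<1$ the binomial series gives
$s(s+1)\cdots(s+m-1)\le m!\,q^{-m}(1-q)^{-s}$. Also
$4^mm!/(2m)!\le(2m+1)/m!$. Hence
$$S(\xi,\lambda):=\sum_m\frac{|\xi|^{2m}}{(2m)!}\,4^ms(s+1)\cdots(s+m-1)
\le(1-q)^{-s}\Big(1+\frac{2|\xi|^2}q\Big)e^{|\xi|^2/q}.$$
For $\xi\ne0$ choose $q=\min\big((1+\delta/3)^{-1},|\xi|/\sqrt s\big)$. Then
$|\xi|^2/q\le(1+\delta/3)|\xi|^2+|\xi|\sqrt s$ and
$(1-q)^{-s}\le e^{C|\xi|\sqrt s}$. Therefore
$$S(\xi,\lambda)\le C\exp\big((1+\delta)|\xi|^2+C|\xi||\lambda|^{1/2}\big).$$
Since $\gamma/(2\gamma-1)=a$, Young's inequality yields
$$C|\xi||\lambda|^{1/2}\le c_0N(T|\lambda|/N)^\gamma
+C'N\big(|\xi|^2/(NT)\big)^a .$$
The integral of $\exp(-c_0N(T|\lambda|/N)^\gamma)$ over $\R$ equals
$CN^{1-1/\gamma}/T\le C$. Now we integrate $S$ against $\mu$, use \eqref{hat},
and obtain (iii). The series converges locally uniformly in $\xi$ and uniformly
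in $t$, which justifies the termwise differentiation.
\end{proof}

The second lemma splits the function $e^{h^2}$ into stationary planar solutions
that decay faster than any Gaussian inside a double sector. Fix
$\kappa\in(0,1)$ and put
$$\Omega_R=\{(\rho,h)\in\C^2:\ |\im\rho|<R,\ |\im h|<R,\
|\re h|<\kappa|\re\rho|+R\}.$$
From now on $p$ stands for $|\re\rho|$.

\begin{lemma}\label{space}
For every $\delta>0$ there are $a>1$ and $c,C>0$ with the following property.
Let $R\ge1$ be an integer and let $N_j=2^jR^2$. Then there are entire functions
$D_j(\rho,h)$, $j\ge0$, even in $\rho$, such that $LD_j=2D_j$ and in $\Omega_R$
we have $\sum_jD_j=e^{h^2}$ and
\begin{equation}\label{Dj}
|D_j|\le C\exp\Big(|h|^2+\delta p^2+CR^2-\frac{N_j}3
-cN_j\Big(\frac{p^2}{N_j}\Big)^a\Big).
\end{equation}
\end{lemma}

\begin{proof}
If $v\in\C^2$ and $v\cdot v=1$, then $Le^{(x\cdot v)^2}=2e^{(x\cdot v)^2}$. Take
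$x=(\rho,h)$ and $v=(\pm i\sqrt A,\sqrt{1+A})$, and average over the sign. We
see that
$$G_A(\rho,h)=e^{h^2-A(\rho^2-h^2)}\cos\big(2\rho h\sqrt{A^2+A}\big)$$
satisfies $LG_A=2G_A$. This function is entire in $(A,\rho,h)$, of exponential
type in $A$, and even in $\rho$. Note that $G_0=e^{h^2}$.

Put $\kappa'=(1-\kappa^2)/2$ and fix $\varepsilon>0$ with
$6\sqrt\varepsilon\le\min(\delta,\kappa')$. We claim that if $A'\ge0$ and
$|A-A'|\le\varepsilon(1+A')$, then in $\Omega_R$
\begin{equation}\label{GA}
|G_A|\le\exp\big(|h|^2+\delta p^2-\kappa'A'p^2+C(1+A')R^2\big).
\end{equation}
Indeed, $|A|$ and $|\sqrt{A^2+A}|$ do not exceed $3(1+A')$. Since
$|\im\sqrt z|^2\le|z-z'|$ for $z'\ge0$, we also have
$|\im\sqrt{A^2+A}|\le\sqrt{3\varepsilon}\,(1+A')$. A point of $\Omega_R$ lies
within distance $3R$ of a real point $(\rho_0,h_0)$ with $|\rho_0|=p$ and
$|h_0|\le\kappa p$. Passing to this point changes $\rho^2-h^2$ and $2\rho h$ by
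at most $C(Rp+R^2)$. Thus the real part of
$-A(\rho^2-h^2)\pm2i\rho h\sqrt{A^2+A}$ is at most
$$-2\kappa'A'p^2+(\varepsilon+2\sqrt{3\varepsilon})(1+A')p^2
+C(1+A')(Rp+R^2).$$
It remains to use $CRp\le\sqrt\varepsilon\,p^2+C'R^2$, and \eqref{GA} follows.

Fix an integer $b\ge\pi/\varepsilon$. For $s\ge0$ let $\Gamma_s$ be the contour
made of the two rays $B=s+\sigma e^{\pm i\pi/b}$, $\sigma\ge0$, oriented
upwards. On $\Gamma_s$ we have $\re B^b\le Cs^b-\sigma^b/2$, and on $\Gamma_0$
we have $B^b=-\sigma^b$. Moreover, \eqref{GA} applies on $\Gamma_s$ with
$A=\varepsilon(B-1)$ and $A'=\varepsilon(s+\sigma)$. Define
$$U_N(\rho,h)=\frac1{2\pi i}\int_{\Gamma_s}e^{N(B^b-1)}\,
G_{\varepsilon(B-1)}(\rho,h)\,\frac{dB}{B-1},\qquad s\ge2 .$$
The integral does not depend on $s\ge2$. The function $U_N$ is entire, even in
$\rho$, and $LU_N=2U_N$.

Let $N\ge R^2$. When we move the contour to $\Gamma_0$, we cross the pole $B=1$
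with residue $e^{h^2}$. By \eqref{GA} and the inequality
$C\sigma R^2-N\sigma^b\le C'R^2-\sigma$,
\begin{equation}\label{left}
|U_N-e^{h^2}|\le C\exp\big(|h|^2+\delta p^2+CR^2-N\big)\quad\text{in }\Omega_R.
\end{equation}
Estimating in the same way on $\Gamma_s$ with $s\ge2$, we get
$$|U_N|\le C\exp\big(|h|^2+\delta p^2+C_1Ns^b-\kappa'\varepsilon sp^2\big).$$
If $p^2\ge C_0N$ with $C_0$ large, we may choose
$s^{b-1}=\kappa'\varepsilon p^2/(2C_1N)$. With $a=b/(b-1)$ this gives
\begin{equation}\label{right}
|U_N|\le C\exp\big(|h|^2+\delta p^2-c_1N(p^2/N)^a\big)
\quad\text{in }\Omega_R\cap\{p^2\ge C_0N\}.
\end{equation}
We increase $C_0$ so that $c_1C_0^a\ge1$.

Put $D_0=U_{N_0}$ and $D_j=U_{N_j}-U_{N_{j-1}}$ for $j\ge1$. By \eqref{left} the
sum of the $D_j$ is $e^{h^2}$. Let $c=\min(c_1/2,C_0^{-a}/6)$. For
$p^2\le C_0N_j$ the estimate \eqref{Dj} follows from \eqref{left}; when $j=0$ we
also use that $N_0=R^2$. For $p^2\ge C_0N_j$ it follows from \eqref{right},
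because $N(p^2/N)^a$ decreases in $N$.
\end{proof}

\section{Axially-Symmetric Solutions.}

On radial functions of $m$ variables the operator $L$ acts as
$$L_m=\partial_r^2+\Big(\frac{m-1}r-2r\Big)\partial_r .$$
We need two ways to change $m$. They are the analogs for \eqref{OU} of classical
identities for the Euler--Darboux equation, see \cite{L} and \cite{W}.

\subsection{From $\R^4$ to $\R^2$.}\label{down}

Let $V(\rho,y,t)$, where $\rho\in\R$ and $y\in\R^3$, solve \eqref{OU} in a
domain invariant under rotations of $y$. Let $d\nu$ be the normalized area
measure on the sphere $S^2$, and put
\begin{equation}\label{W}
W(\rho,h,t)=\int_{S^2}V(\rho,h\nu,t)\,d\nu .
\end{equation}
Since $L$ commutes with rotations, $W$ satisfies
$\partial_tW=(L_1^{(\rho)}+L_3^{(h)})W$. A direct computation gives
$hL_3W=(L_1+2)(hW)$ and $\partial_hL_1=(L_1-2)\partial_h$. Hence
\begin{equation}\label{w}
w=\partial_h(hW)
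\end{equation}
solves \eqref{OU} in the two variables $(\rho,h)$. If $W=1$, then $w=1$.

\subsection{From $\R^2$ to $\R^{2k+2}$.}\label{up}

Let $w(\rho,h,t)$ be a planar solution of \eqref{OU} that is even in $\rho$. We
have
$$(2\rho-\partial_\rho)L_1=(L_1+2)(2\rho-\partial_\rho),\qquad
(\rho^{-1}\partial_\rho)L_m=(L_{m+2}-4)(\rho^{-1}\partial_\rho).$$
Therefore the operator
$$\mathcal D=\frac1{8^kk!}\,(\rho^{-1}\partial_\rho)^k(2\rho-\partial_\rho)^{2k}$$
satisfies $\mathcal DL_1=L_{2k+1}\mathcal D$ on even functions, and it preserves
evenness. So $(\mathcal Dw)(|x'|,h,t)$ solves \eqref{OU} in the variables
$(h,x')\in\R\times\R^{2k+1}$. The polynomial $(2\rho-\partial_\rho)^{2k}1$ is
even and has the leading term $4^k\rho^{2k}$. Hence $\mathcal D1=1$.

\section{Proof of Theorem \ref{main}.}

\subsection{Proof of (a) for even $n$.}

Let $n=2k+2$. First we switch off the ground state in a complex neighbourhood of
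the uncontrolled region.

\begin{lemma}\label{ground}
Let $0<\kappa<1$ and $\delta>0$. There are $T$ and $C$ with the following
property. For every integer $R\ge1$ there is a solution $P(z,t)$ of \eqref{OU},
$t\in\R$, holomorphic in $z$ near all the points
$$z=x+\zeta,\qquad x=(h,x')\in\R^n,\quad|h|\le\kappa|x'|+R,\quad
\zeta\in\C^n,\quad|\zeta|\le R,$$
such that $P=1$ for $t\le0$, $P=0$ for $t\ge T$, and at these points
$$|P(x+\zeta,t)|\le\exp\big(h^2+\delta|x'|^2+CR^2\big).$$
\end{lemma}

\begin{proof}
It is enough to get the estimate with $5\delta$ in place of $\delta$. Apply
Lemma \ref{space} with $R_1=5R+4k+1$ in place of $R$, so that $N_j=2^jR_1^2$.
Apply Lemma \ref{time} with the exponent $a$ obtained there and with a time $T$
to be chosen below. Put
$$V(\rho,y,t)=\sum_{j=0}^\infty D_j(\rho,y_1)\,\Theta_{N_j}(y_2,t),
\qquad y=(y_1,y_2,y_3).$$
Here $y_3$ is a fake variable. Every term solves \eqref{OU} in four variables.
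By \eqref{Dj} and Lemma \ref{time}(iii) the series converges locally uniformly
for $(\rho,y_1)\in\Omega_{R_1}$ and $y_2\in\C$, and uniformly in $t$. So $V$ is
a solution as well. It vanishes for $t\ge T$ and equals
$e^{y_1^2}\Theta_*(y_2)$ for $t\le0$.

Define $W$ by \eqref{W}. If $(\rho,h)\in\Omega_{R_1}$ and $\nu\in S^2$, then
$(\rho,h\nu_1)\in\Omega_{R_1}$. Hence $W$ is holomorphic in $\Omega_{R_1}$. It
is even in $\rho$. For $t\le0$ it depends only on $h$, and it satisfies $L_3W=0$
and $W(0)=1$. The equation $L_3W=0$ says that $h^2e^{-h^2}W'$ is constant, so
$W=1$ for $t\le0$.

Let us estimate $W$. In $\Omega_{R_1}$ we have
$|h|^2\le2p^2+8R_1^2\le2p^2+8N_j$. Thus for $\xi=h\nu_2$ the last term in the
exponent of Lemma \ref{time}(iii) is at most
$$C_2T^{-a}N_j\big(1+(p^2/N_j)^a\big).$$
Fix $T\ge1$ with $C_2T^{-a}\le\min(c,1/24)$, where $c$ is the constant from
\eqref{Dj}. This choice does not depend on $R$. Since $\nu_1^2+\nu_2^2\le1$, the
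$j$-th term of $V(\rho,h\nu,t)$ is now bounded by
$$C\exp\big((1+\delta)|h|^2+\delta p^2+CR^2-N_j/24\big).$$
Summing over $j$, we obtain $|W|\le\exp(|h|^2+3\delta p^2+CR^2)$ in
$\Omega_{R_1}$.

Put $\tilde w=\mathcal D\,\partial_h(hW)$. To get $\tilde w$ from $W$ we
multiply by coordinates, differentiate $3k+1$ times, and divide an odd function
by $\rho$ exactly $k$ times. We use Cauchy's estimates on unit disks for the
derivatives, and the maximum principle in $|\rho|\le1$ for the divisions. Each
of these $4k+1$ steps reduces the index of $\Omega$ by one, and all the
operations together add $O(p+R)$ to the exponent. Therefore
\begin{equation}\label{tw}
|\tilde w|\le\exp\big(|h|^2+4\delta p^2+CR^2\big)\quad\text{in }\Omega_{5R}.
\end{equation}

For $z=(z_1,z')\in\C\times\C^{n-1}$ define $P(z,t)=\tilde w(\rho,z_1,t)$, where
$\rho^2=z'\cdot z'$. This is holomorphic in $z$, because $\tilde w$ is even in
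$\rho$. Let us check that $(\rho,z_1)\in\Omega_{5R}$ for $z$ as in the
statement. Write $z'=X+iY$ with real $X,Y$, and put $q=|\im\rho|$. Then
$p^2-q^2=|X|^2-|Y|^2$ and $pq=|X\cdot Y|$. If $q>|Y|$, then $p>|X|$ and
$pq>|X||Y|$, which is impossible. So $q\le|Y|\le R$ and $|X|-|Y|\le p\le|X|$.
Hence $\big|p-|x'|\big|\le2R$, and the inclusion follows.

By Sections \ref{down} and \ref{up}, $P$ solves \eqref{OU} at real points, and
so at complex points too. It equals $1$ for $t\le0$ and $0$ for $t\ge T$. The
required bound follows from \eqref{tw}, since $|z_1|\le|h|+R$,
$|h|\le|x'|+R$ and $p\le|x'|+2R$.
\end{proof}

Next we pass from the ground state to all Hermite functions. Define the Hermite
polynomials $H_\alpha$ and the normalized Hermite functions $\psi_\alpha$ by
$$e^{2\zeta\cdot x-\zeta\cdot\zeta}=\sum_\alpha H_\alpha(x)
\frac{\zeta^\alpha}{\alpha!},\qquad
\psi_\alpha=m_\alpha H_\alpha e^{-|x|^2/2},\qquad
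m_\alpha=\big(\pi^{n/2}2^{|\alpha|}\alpha!\big)^{-1/2}.$$
The $\psi_\alpha$ form an orthonormal basis of $L^2(\R^n)$, and
$\HH\psi_\alpha=\lambda_\alpha\psi_\alpha$ with $\lambda_\alpha=2|\alpha|+n$.

\begin{lemma}\label{hermite}
There are $T$ and $C_*$ such that every $\psi_\alpha$ is driven to zero in time
$T$ by a control $f_\alpha$ that is supported in $\{|h|>\kappa|x'|+\ell\}$ and
satisfies $\|f_\alpha\|_{L^2}\le C_*^{|\alpha|+1}$.
\end{lemma}

\begin{proof}
Take $T$ and $P$ from Lemma \ref{ground} with $\delta=(1-\kappa^2)/4$ and
$R=\lceil\sqrt{|\alpha|}+\ell+2\rceil$. For $t\ge0$ write
$\zeta_t=e^{-2t}\zeta$ and
$$P_\zeta(x,t)=e^{2\zeta_t\cdot x-\zeta_t\cdot\zeta_t}\,P(x-\zeta_t,t).$$
Differentiation shows that $P_\zeta$ solves \eqref{OU}. Hence
$$u_\alpha=m_\alpha\,e^{-nt-|x|^2/2}\,
\partial_\zeta^\alpha P_\zeta\big|_{\zeta=0}$$
satisfies $\partial_tu_\alpha+\HH u_\alpha=0$ near the set
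$K=\{|h|\le\kappa|x'|+\ell+2\}$, with $u_\alpha(0)=\psi_\alpha$ and
$u_\alpha(T)=0$.

Apply Cauchy's estimates on the polydisk $|\zeta_i|\le\sqrt{\alpha_i}$, and on
unit disks in $x$ for the gradient. The factor
$m_\alpha\,\alpha!\prod_i\alpha_i^{-\alpha_i/2}$ is at most $1$. So on
$K\times[0,T]$
$$|u_\alpha|+|\nabla u_\alpha|\le
\exp\Big(\frac{h^2-|x'|^2}2+\delta|x'|^2+CR|x|+CR^2\Big)
\le C^{|\alpha|+1}e^{-c|x|^2}.$$
In the last step we used $|h|\le\kappa|x'|+R$ and $\delta<(1-\kappa^2)/2$.

Take a smooth function $\eta_0$ equal to $1$ on $(-\infty,0]$ and to $0$ on
$[1,+\infty)$. Put $\eta(x)=\eta_0\big(|h|-\kappa\sqrt{1+|x'|^2}-\ell\big)$.
Then $\eta$ is smooth, $\nabla\eta$ and $\Delta\eta$ are bounded, $\eta$ is
supported in $K$, and $\eta=1$ near $\{|h|\le\kappa|x'|+\ell\}$. Let
$v_\alpha=(1-t/T)e^{-\lambda_\alpha t}\psi_\alpha$. The function
$\eta u_\alpha+(1-\eta)v_\alpha$ has Gaussian decay, equals $\psi_\alpha$ at
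$t=0$ and vanishes at $t=T$. Applying $\partial_t+\HH$ to it, we get
$$f_\alpha=-2\nabla\eta\cdot\nabla(u_\alpha-v_\alpha)
-(u_\alpha-v_\alpha)\Delta\eta
-\frac{1-\eta}T\,e^{-\lambda_\alpha t}\psi_\alpha .$$
This function has the required support. It has the required norm by the estimate
above and the bound $\|\nabla\psi_\alpha\|^2_{L^2}\le\lambda_\alpha$.
\end{proof}

Now let $u_0=\sum c_\alpha\psi_\alpha$. Choose $T_1>0$ with
$C_*e^{-2T_1}\le1/2$. We use no control on $(0,T_1)$, and on $(T_1,T_1+T)$ we
use
$$f(t)=\sum_\alpha c_\alpha e^{-\lambda_\alpha T_1}f_\alpha(t-T_1).$$
The series converges in $L^2$, because $\sum_\alpha2^{-|\alpha|}<+\infty$. By
linearity and Duhamel's formula $u(T_1+T)=0$. Thus $T(\omega)\le T_1+T$.

\subsection{Proof of (a) for odd $n$.}

We add a fake variable $x_{n+1}$. The set
$\{|h|>\kappa|(x',x_{n+1})|+\ell\}\subset\R^{n+1}$ is contained in
$\omega\times\R$. So \eqref{obs} holds in $\R^{n+1}$ for $\omega\times\R$ and
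some $T$. Apply it to $g(x)e^{-x_{n+1}^2/2}$. The corresponding solution is
$e^{-t-x_{n+1}^2/2}e^{-t\HH}g$, and we obtain \eqref{obs} in $\R^n$.

\subsection{Proof of (b).}

Write $\tau=\tanh2t$. By Mehler's formula the kernel of $e^{-t\HH}$ is
$$E_t(x,y)=(2\pi\sinh2t)^{-n/2}\exp\Big(-\frac1{2\tau}
\Big|x-\frac y{\cosh2t}\Big|^2-\frac\tau2|y|^2\Big).$$
Assume that \eqref{obs} holds for some $T$ with $\tanh2T<\sin2\beta$. Choose
$0<m<\sin^2\beta$ and $\mu$ such that $\tanh2T<\mu<2\sqrt{m(1-m)}$. Then
$(1-m)\tau+m/\tau\ge\mu+c/\tau$ for all $\tau>0$, with some $c>0$.

Take $y=re$ with $r$ large. For $0<t\le T+1$ the distance from $y/\cosh2t$ to
$\omega$ is at least $r\sin\beta\,\sqrt{1-\tau^2}$. Hence
$$\|E_t(\cdot,y)\|^2_{L^2(\omega)}\le Ct^{-n/2}
e^{-r^2((1-m)\tau+m/\tau)}\le Ce^{-\mu r^2}.$$
On the other hand, $\|E_T(\cdot,y)\|^2_{L^2(\R^n)}$ is a positive constant times
$e^{-r^2\tanh2T}$. Apply \eqref{obs} to $g=E_s(\cdot,y)$ and let $s\to0$. We get
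$e^{-r^2\tanh2T}\le Ce^{-\mu r^2}$, which is false for large $r$. \qed

\section{Application to planar cones and to the Grushin equation.}\label{appl}

In the plane we can treat every open cone, provided the control also acts near
the vertex.

\begin{theorem}
Let $\omega_0\subset\R^2\setminus\{0\}$ be an open cone, let $B$ be an open disk
centered at $0$, and put $\omega=\omega_0\cup B$. Then $T(\omega)<+\infty$ if
and only if every closed sector of opening $\pi/2$ with vertex $0$ meets
$\omega_0$.
\end{theorem}

\begin{proof}
The condition is necessary by Theorem \ref{main}(b). Suppose it holds. By
compactness, finitely many rays lying in $\omega_0$ cut the plane into sectors
of opening less than $\pi/2$. Enlarge these sectors slightly to sectors $S_i$,
still of opening less than $\pi/2$. There is a smooth partition of unity
$\sum\eta_i=1$ with bounded derivatives such that $\eta_i$ is supported in
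$S_i\cup B$ and $\nabla\eta_i$ is supported in $\omega$.

By Theorem \ref{main}(a) in rotated coordinates, for a common $T$ there are
solutions $u_i$ going from $u_0$ to zero whose controls vanish on $S_i\cup B$.
Then $\sum\eta_iu_i$ goes from $u_0$ to zero with the control
$-\sum(2\nabla\eta_i\cdot\nabla u_i+u_i\Delta\eta_i)$. This control is supported
in $\omega$, and it lies in $L^2$ because $u_i\in L^2(0,T;H^1)$.
\end{proof}

Our second application concerns the Grushin equation
\begin{equation}\label{gr}
\partial_tu-\Delta_xu-|x|^2\partial_y^2u=\mathbf 1_\omega(x)f,
\qquad(x,y)\in\R^n\times(0,\pi),
\end{equation}
with the Dirichlet condition at $y=0$ and $y=\pi$. A positive minimal time for
the Grushin equation in a rectangle was discovered in \cite{BCG}.

\begin{theorem}
If $\omega$ is a cone with vertex $0$, then \eqref{gr} is null-controllable in
time $T$ if and only if \eqref{eq} is. In particular, Corollary \ref{cones}
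holds for \eqref{gr}.
\end{theorem}

\begin{proof}
The coefficient of $\sin jy$ evolves under $-\Delta+j^2|x|^2$. A dilation, which
preserves $\omega$, makes this operator unitarily equivalent to $j\HH$. So the
null-controllability of \eqref{gr} means that \eqref{obs} holds for all the
operators $j\HH$, $j\ge1$, with a common constant. If it holds for $j=1$, then
$$\|e^{-jT\HH}g\|^2\le e^{-2n(j-1)T}\|e^{-T\HH}g\|^2\le
Cje^{-2n(j-1)T}\int_0^{T/j}\|e^{-jt\HH}g\|^2_{L^2(\omega)}\,dt,$$
and the constants are bounded in $j$.
\end{proof}

\section{A question on the minimal time.}

Let $\omega$ be a double cone of opening $\theta\in(\pi/2,\pi)$. We have shown
that $\frac12\operatorname{artanh}(\sin\theta)\le T(\omega)<+\infty$, and we
have no reason to believe that the lower bound is attained. What is the exact
value of $T(\omega)$, and does it depend on the dimension?

\end{document}
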